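\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{xcolor}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\FS}{\mathsf{FS}}
\DeclareMathOperator{\Star}{\mathsf{Star}}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title[Giant Components of Friends-and-Strangers Graphs]{The Sharp Threshold for Giant Components of Friends-and-Strangers Graphs}
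\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The friends-and-strangers graph $\mathsf{FS}(X,Y)$ of two $n$-vertex graphs records how people, the vertices of $Y$, can be rearranged on chairs, the vertices of $X$, when only friends in adjacent chairs may swap. We show that it undergoes an abrupt phase transition when the product of the degrees of $X$ and $Y$ passes $n/4$. Suppose that $X$ and $Y$ are connected and nearly regular with small codegrees, and that $Y$ is an expander. If the product of the degrees is at most $(1/4-\gamma)n$, then almost all of the $n!$ arrangements lie in components with at most $2^n$ vertices. If it is at least $(1/4+\gamma)n$, then almost all arrangements lie in a single component, or in two components when $X$ and $Y$ are both bipartite. Neither graph has to be random. For two independent Erd\H{o}s--R\'enyi graphs, it follows that a giant component appears at the sharp threshold $p=1/(2\sqrt n)$, which is smaller than the connectivity threshold by a factor of order $\sqrt{\log n}$. Above this threshold, two typical arrangements are only $n(\log n)^{O(1)}$ swaps apart.
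\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A reconfiguration problem consists of a set of states and a set of permitted local moves, and the first thing one wants to know about it is which states can be reached from which. Defant and Kravitz \cite{friends} defined a family of such problems that includes both sliding puzzles and sorting by a prescribed set of transpositions.

Let $X$ and $Y$ be simple graphs with $n$ vertices each. We call the vertices of $X$ \dfn{chairs} and the vertices of $Y$ \dfn{people}, and we call adjacent people \dfn{friends}. An \dfn{arrangement} is a bijection $\sigma\colon V(X)\to V(Y)$. A \dfn{friendly swap} exchanges two friends who occupy adjacent chairs. The \dfn{friends-and-strangers graph} $\FS(X,Y)$ has the $n!$ arrangements as its vertices and the friendly swaps as its edges.

Much of the literature asks when $\FS(X,Y)$ is connected. Wilson \cite{wilson} answered this question when $X$ is a star, and Defant and Kravitz \cite{friends} answered it when $X$ is a path or a cycle. Defant, Dong, Lee, and Wei \cite{DDLW} obtained a sufficient condition for an arbitrary connected graph $X$ by applying Wilson's theorem to a largest star in $X$. Writing $\delta$ and $\Delta$ for minimum and maximum degree, their condition forces $\Delta(X)+\delta(Y)>n$. There are also sufficient conditions in terms of the two minimum degrees \cite{ADK,Bangachev,Mawhinney}. All of these general conditions require one of the graphs to have a vertex whose degree is linear in $n$.

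For random graphs, much smaller degrees suffice. Let $X$ and $Y$ be drawn independently from the Erd\H{o}s--R\'enyi model $\mathcal G(n,p)$. Alon, Defant, and Kravitz \cite{ADK} showed that the threshold for $\FS(X,Y)$ to be connected is $n^{-1/2+o(1)}$, and they conjectured that it has order $n^{-1/2}$. Milojevi\'c \cite{Milojevic} disproved this by showing that isolated vertices survive until $p$ has order $\sqrt{(\log n)/n}$. Very recently, Baldissera, Dias do Couto, Griffiths, and Moreira \cite{BDGM} and, independently, Krishnan \cite{Krishnan} proved that this is the correct order. For two different edge probabilities $p$ and $q$, their threshold is $npq=\Theta(\log n)$.

A single frozen arrangement is enough to disconnect $\FS(X,Y)$, so these results do not tell us when a \emph{typical} arrangement can be turned into another. Equivalently, they do not tell us when $\FS(X,Y)$ acquires a giant component. We determine this point, including the leading constant, for a large class of deterministic graphs.

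Throughout the paper, $\gamma\in(0,1/4)$ is fixed, $n$ tends to infinity, and asymptotic estimates are uniform over all graphs satisfying the stated hypotheses. Let $\Delta_2(G)$ be the \dfn{maximum codegree} of a graph $G$, that is, the largest number of common neighbors of two distinct vertices. A connected graph is a \dfn{$\gamma$-expander} if every eigenvalue of the transition matrix of its simple random walk, other than $\pm1$, has absolute value at most $1-\gamma$.

\begin{theorem}\label{thm:giant}
Let $X$ be a connected $n$-vertex graph, and let $Y$ be an $n$-vertex $\gamma$-expander. Suppose $\Delta_2(X)\leq n^{-\gamma}\delta(X)$, $\Delta_2(Y)\leq n^{-\gamma}\delta(Y)$, and
\[\delta(X)\delta(Y)\geq\left(\tfrac14+\gamma\right)n.\]
If $X$ and $Y$ are not both bipartite, then $\FS(X,Y)$ has a component with $(1-n^{-\omega(1)})\,n!$ vertices. If both are bipartite, then it has two components with $(\frac12-n^{-\omega(1)})\,n!$ vertices each. Moreover, if $Y$ is not bipartite, then all but an $n^{-\omega(1)}$ fraction of the pairs of arrangements are at distance at most $n\diam(X)(\log n)^{O(1)}$.
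\end{theorem}

The constant $1/4$ cannot be improved. In fact, below it, the conclusion fails for \emph{every} pair of graphs with small codegrees.

\begin{theorem}\label{thm:small}
Let $X$ and $Y$ be $n$-vertex graphs. Suppose $\Delta_2(X)\leq n^{-\gamma}\Delta(X)$, $\Delta_2(Y)\leq n^{-\gamma}\Delta(Y)$, and
\[\Delta(X)\Delta(Y)\leq\left(\tfrac14-\gamma\right)n.\]
Then all but $o(n!)$ vertices of $\FS(X,Y)$ lie in components with at most $2^n$ vertices. In particular, every component has $o(n!)$ vertices.
\end{theorem}

For example, let $X$ and $Y$ be incidence graphs of projective planes of order $q$. They have $n=2(q^2+q+1)$ vertices, degree $q+1>\sqrt{n/2}$, and maximum codegree $1$, and their nontrivial adjacency eigenvalues are $\pm\sqrt q$. By Theorem~\ref{thm:giant}, two components contain almost all vertices of $\FS(X,Y)$. For random graphs, the two theorems give sharp thresholds.

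\begin{corollary}\label{cor:random}
Let $X\sim\mathcal G(n,p)$ and $Y\sim\mathcal G(n,q)$ be independent, where $p,q\geq n^{-1+\gamma}$. The following statements hold with high probability.
\begin{enumerate}[(i)]
\item If $npq\leq\frac14-\gamma$, then all but $o(n!)$ vertices of $\FS(X,Y)$ lie in components with at most $2^n$ vertices.
\item If $npq\geq\frac14+\gamma$, then $\FS(X,Y)$ has a component with $(1-o(1))\,n!$ vertices, and almost all pairs of arrangements are at distance at most $n(\log n)^{O(1)}$.
\end{enumerate}
\end{corollary}

When $p=q$, the threshold is $1/(2\sqrt n)$. Thus, the order of magnitude conjectured in \cite{ADK} is correct once a vanishing proportion of the arrangements is discarded. In contrast with the giant component of $\mathcal G(n,p)$ itself, the giant component here contains almost every vertex as soon as $p$ exceeds the threshold by any fixed factor. Akella and Li \cite{AkellaLi} previously obtained polynomial bounds on typical distances in the random setting. The bound in (ii) is optimal up to the logarithmic factor, since a swap moves only two people.

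We also settle the corresponding question for the bipartite model of \cite{ADK}, in which each edge of $K_{r,r}$ is kept independently with probability $p$.

\begin{corollary}\label{cor:bipartite}
Let $X,Y\sim\mathcal G(K_{r,r},p)$ be independent, and let $n=2r$. If $p\leq(1-\gamma)/\sqrt{2r}$, then with high probability every component of $\FS(X,Y)$ has $o(n!)$ vertices. If $p\geq(1+\gamma)/\sqrt{2r}$, then with high probability two components have $(\frac12-o(1))\,n!$ vertices each.
\end{corollary}

The constant $1/4$ comes from the Catalan numbers $C_j=\frac1{j+1}\binom{2j}{j}$. To prepare a swap, we may first bring each of the two participants to the required chair by other swaps, so a way of moving a person to a chair is naturally described by a binary tree. If the product of the degrees is $cn$, then a random arrangement admits about $C_{k-1}c^{k-1}$ such trees with $k$ leaves per chair. The sum over $k$ is less than $2$ when $c<1/4$ and diverges when $c>1/4$. Catalan-type thresholds are familiar from bootstrap percolation. Kor\'andi, Peled, and Sudakov \cite{KPS} found the threshold $1/(2\sqrt n)$ for the random triadic process; see also \cite{BKKP,LubetzkyPeled}. Those processes are monotone, whereas a friendly swap removes its participants from the chairs they occupied. Above the threshold, we must therefore find many trees that can be used simultaneously, and use them to exchange two people while returning everyone else. Below it, we must control walks of arbitrary length, which need not resemble trees.

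Our exchanges follow a known pattern. The reduction to exchanging two people by means of Wilson's theorem is due to Alon, Defant, and Kravitz \cite{ADK}, and we apply that theorem to a star of chairs as in \cite{DDLW}. The device of moving helpers into position and later reversing their moves appears in \cite{Bangachev,Krishnan}.

\begin{remark}
Theorem~\ref{thm:giant} cannot be strengthened to say that $\FS(X,Y)$ is connected: by the packing theorem of Sauer and Spencer \cite{SauerSpencer}, there is an isolated vertex whenever $\Delta(X)\Delta(Y)<n/2$. Nor can the expansion hypothesis be replaced by connectedness, because of the cut-vertex obstruction from \cite{friends}. Suppose that $X$ and $Y$ are each obtained by gluing two graphs of equal order at a vertex, called $x_0$ and $y_0$ respectively. Let $A$ and $B$ be one half of $X\setminus x_0$ and one half of $Y\setminus y_0$. Friendly swaps preserve
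\[|\sigma(A)\cap B|+\one\{y_0\in\sigma(A)\text{ and }\sigma(x_0)\in B\},\]
so every component has $O(n!/\sqrt n)$ vertices, however large the degrees are. It would be interesting to understand what happens inside the critical window, and what happens when one of the graphs has degree $n^{o(1)}$.
\end{remark}

Section~\ref{sec:prelim} collects the results that we quote and introduces the binary trees. We prove Theorem~\ref{thm:giant} in Section~\ref{sec:giant} and Theorem~\ref{thm:small} in Section~\ref{sec:small}; these two sections are independent of each other. The corollaries are deduced in Section~\ref{sec:random}.

\section{Preliminaries}\label{sec:prelim}

We put $\eta=n^{-\gamma}$ and always assume that $n$ is large in terms of $\gamma$. The notation $n^{-\omega(1)}$ stands for a nonnegative quantity that is $O(n^{-C})$ for every fixed $C$. We write $[k]=\{1,\ldots,k\}$ and $(n)_k=n(n-1)\cdots(n-k+1)$. The neighborhood of a chair $x$ is $N(x)$, and $G|_U$ is the subgraph of $G$ induced by $U$. An \dfn{embedding} of one graph in another is an injective map that sends edges to edges.

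\subsection{Cells and Walks}\label{subsec:walks}
A \dfn{cell} is a pair $(x,a)\in V(X)\times V(Y)$. We identify an arrangement $\sigma$ with the set of cells $(x,\sigma(x))$. A \dfn{partial arrangement} is a set of cells with distinct chairs and distinct people. A uniformly random arrangement contains a given partial arrangement of size $k$ with probability $1/(n)_k$.

We regard a walk in $\FS(X,Y)$ as a starting arrangement together with a sequence of swaps, and we use two of the Coxeter moves of \cite{DDLW}. A \dfn{commutation move} interchanges two consecutive swaps that use disjoint pairs of chairs. A \dfn{square deletion} removes two consecutive swaps that use the same pair of chairs. Both produce a walk with the same endpoints. Call a set of swaps in a walk \dfn{closed} if, along with each of its members, it contains all earlier swaps that share a chair with that member. Commutation moves can bring a closed set to the front of the walk without changing the order within the set or within its complement.

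\subsection{Bipartite Graphs and Wilson's Theorem}\label{subsec:wilson}
Suppose $X$ and $Y$ are bipartite graphs on $[n]$, with $A_X$ and $A_Y$ being one side of each. Every friendly swap preserves $\sgn(\sigma)(-1)^{|\sigma(A_X)\cap A_Y|}$ (see \cite{friends}). Transposing two chairs on the same side reverses this sign, so every component of $\FS(X,Y)$ has at most $n!/2$ vertices.

Let $\Star_h$ be the star with $h$ vertices. We need the following form of Wilson's theorem. The bound on distances is due to Kornhauser, Miller, and Spirakis.

\begin{theorem}[\cite{wilson,KMS}]\label{thm:wilson}
Let $H$ be a biconnected graph with $h\geq8$ vertices that is not a cycle. Then $\FS(\Star_h,H)$ is connected if $H$ is not bipartite, and it has exactly two components if $H$ is bipartite. Each component has diameter $O(h^3)$.
\end{theorem}

When $H$ is bipartite, each swap changes the side of $H$ that contains the occupant of the center $x$ of the star. Hence, for a permutation $\rho$ of the chairs, $\sigma$ and $\sigma\circ\rho$ are in the same component exactly when the following holds:
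\begin{equation}\label{eq:parity}
\rho\text{ is even if and only if }\sigma(x)\text{ and }\sigma(\rho(x))\text{ are on the same side.}
\end{equation}

\subsection{Talagrand's Inequality}
Consider the bijections between two sets of size $N$, with the uniform probability measure. For a nonempty set $\mathcal B$ of bijections, define
\[d_T(\sigma,\mathcal B)=\sup_{\alpha}\,\min_{\tau\in\mathcal B}\sum_{x:\,\sigma(x)\neq\tau(x)}\alpha_x,\]
where $\alpha$ ranges over the nonnegative vectors with $\sum_x\alpha_x^2\leq1$.

\begin{theorem}[{\cite[Theorem~5.1]{Talagrand}}]\label{thm:talagrand}
For every $u\geq0$, we have $\PP(\mathcal B)\,\PP(d_T(\sigma,\mathcal B)\geq u)\leq e^{-u^2/16}$.
\end{theorem}

\subsection{Deliveries}\label{subsec:deliveries}
A \dfn{shape} of size $k$ is a rooted plane tree with $k$ leaves in which every internal node has two children. There are $C_{k-1}$ shapes of size $k$, and
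\[4^k/(8k^2)\leq C_{k-1}\leq4^{k-1}.\]
Number the leaves $1,\ldots,k$ from left to right, and identify each node with the interval of leaves below it. A shape $T$ determines two graphs $F_T$ and $G_T$ on $[k]$: for each internal node with children $[i,h]$ and $[h+1,j]$, we put the edge $\{i,h+1\}$ in $F_T$ and the edge $\{h,j\}$ in $G_T$. Every node induces a tree in both graphs. In particular, $F_T$ and $G_T$ are trees.

A \dfn{delivery} of size $k$ consists of a shape $T$ of size $k$, an embedding $\varphi$ of $F_T$ in $X$, and an embedding $\psi$ of $G_T$ in $Y$. Its \dfn{cell set} is $\{(\varphi(i),\psi(i)):i\in[k]\}$.

\begin{lemma}\label{lem:deliver}
If an arrangement contains the cell set of a delivery $(T,\varphi,\psi)$, then $k-1$ friendly swaps among the chairs in $\varphi([k])$ bring the person $\psi(k)$ to the chair $\varphi(1)$.
\end{lemma}
\begin{proof}
The case $k=1$ is trivial. Otherwise, let $[1,h]$ and $[h+1,k]$ be the children of the root. By induction, we can bring $\psi(h)$ to $\varphi(1)$ and $\psi(k)$ to $\varphi(h+1)$ using disjoint sets of chairs. These two people are friends and are now in adjacent chairs, so we can swap them.
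\end{proof}

\begin{lemma}\label{lem:nodes}
A nonempty set $S\subseteq[k]$ induces connected subgraphs of both $F_T$ and $G_T$ if and only if it is a node of $T$. Consequently, a delivery is determined by its cell set, the trees $\varphi(F_T)$ and $\psi(G_T)$, and the chair $\varphi(1)$.
\end{lemma}
\begin{proof}
Suppose $S$ is connected in both trees, and let $[i,j]$ be the smallest node containing $S$. We show that $S=[i,j]$ by induction on $j-i$. If $i<j$, then $S$ meets both children $[i,h]$ and $[h+1,j]$. Each of the two trees has just one edge between these children, so $i,h,h+1,j\in S$. The intersection of $S$ with either child is connected in both trees and contains both ends of that child. By induction, it is the whole child.

It follows that the cell set and the two trees determine which sets of cells correspond to nodes. It remains to decide which child of each internal node is the left one, and for this it is enough to know the first leaf of the node. The first leaf of the root is given. The first leaf of any other node is its endpoint of the unique edge of $F_T$ that joins it to its sibling.
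\end{proof}

\section{Giant Components}\label{sec:giant}

In this section, $X$ and $Y$ satisfy the hypotheses of Theorem~\ref{thm:giant}. Both graphs have maximum codegree at least $1$, so $\delta(X),\delta(Y)\geq1/\eta$. We will show that in almost every arrangement, disjoint deliveries can fill a star of chairs with people to whom Wilson's theorem applies. The following lemma turns a second moment estimate into the very small failure probability that we need.

\begin{lemma}\label{lem:amplify}
Let $\sigma$ be a uniformly random bijection between two sets of size $N$. Let $\mu$ be a probability distribution on the partial arrangements of size $s\geq1$ between these sets, where $4s^2\leq N$. Suppose that independent samples $K,K'$ from $\mu$ satisfy
\[\EE\left[N^{|K\cap K'|}\one\{K\cap K'\neq\emptyset\}\right]\leq\varepsilon\leq1.\]
Then the probability that $\sigma$ contains no member of the support of $\mu$ is at most $32\exp(-1/(4096s\varepsilon))$.
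\end{lemma}
\begin{proof}
Define
\[Z(\sigma)=(N)_s\,\PP_K(K\subseteq\sigma),\qquad W(\sigma)=(N)_s^2\,\EE_{K,K'}\big[|K\cap K'|\,\one\{K\cup K'\subseteq\sigma\}\big].\]
If $|K\cap K'|=h$, then $(N)_s^2\,\PP_\sigma(K\cup K'\subseteq\sigma)\leq(N)_s^2/(N)_{2s-h}\leq2N^h$. Therefore, $\EE Z=1$, $\EE Z^2\leq4$, and $\EE W\leq2s\varepsilon$. The Paley--Zygmund inequality gives $\PP(Z\geq1/2)\geq1/16$. By Markov's inequality, with probability at least $1/32$ we have both $Z\geq1/2$ and $W\leq64s\varepsilon$.

Fix such a bijection $\sigma$, and let $\alpha_x=\PP_K\big((x,\sigma(x))\in K\mid K\subseteq\sigma\big)$. Then $\sum_x\alpha_x^2=W/Z^2\leq256s\varepsilon$. Let $\mathcal B$ be the set of bijections that contain no member of the support; we may assume it is nonempty. Each $\tau\in\mathcal B$ misses a cell of every $K\subseteq\sigma$ in the support, so $\sum_{x:\,\sigma(x)\neq\tau(x)}\alpha_x\geq1$. Thus, $d_T(\sigma,\mathcal B)^2\geq1/(256s\varepsilon)$, and Theorem~\ref{thm:talagrand} completes the proof.
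\end{proof}

We will build $\mu$ from random walks. A \dfn{random walk indexed by a rooted tree} is a random map from the tree to a graph in which the root has a prescribed image and each other vertex is sent to a uniformly random neighbor of the image of its parent, with all choices made independently.

\begin{lemma}\label{lem:pinned}
Let $G\in\{X,Y\}$, and let $\varphi$ be a random walk on $G$ indexed by a tree with root $0$. Let $S$ be a set of non-root vertices, and fix $z_i\in V(G)$ for each $i\in S$. The probability that $\varphi$ is injective and satisfies $\varphi(i)=z_i$ for all $i\in S$ is at most $\delta(G)^{-|S|}$. If $S\cup\{0\}$ is disconnected in the tree, then this probability is at most $\eta\,\delta(G)^{-|S|}$.
\end{lemma}
\begin{proof}
Reveal the images one at a time, with parents before children. Each condition $\varphi(i)=z_i$ has conditional probability at most $1/\delta(G)$. If $S\cup\{0\}$ is disconnected, then some $i\in S$ has a parent $j\notin S\cup\{0\}$. Let $g$ be the parent of $j$, and reveal $\varphi(j)$ and $\varphi(i)$ in a single step. Injectivity requires $\varphi(g)\neq z_i$. In that case, the conditional probability that $\varphi(i)=z_i$ is at most $\Delta_2(G)/\delta(G)^2\leq\eta/\delta(G)$.
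\end{proof}

For the rest of the section, let
\[k=\left\lfloor\sqrt{\log n}\right\rfloor,\qquad t=\left\lceil(\log n)^2\right\rceil.\]
Let $P$ be the transition matrix of the simple random walk on $Y$, and let $\pi$ be its stationary distribution. Note that $\pi(v)\geq n^{-2}$ for all $v$. A length $\ell$ is \dfn{feasible} for two people $a,b$ if $Y$ is not bipartite or if $\ell$ has the same parity as the distance from $a$ to $b$. A \dfn{bridge} of length $\ell$ from $a$ to $b$ is a simple random walk $w_0,\ldots,w_\ell$ with $w_0=a$, conditioned on $w_\ell=b$.

\begin{lemma}\label{lem:bridge}
If $\ell\geq t$ is feasible for $a,b$, then $P^\ell(a,b)\geq1/(2n^2)$. Moreover, if $0\leq i<j\leq\ell$ and $j-i\geq t$, then the joint law of the segments $(w_0,\ldots,w_i)$ and $(w_\ell,w_{\ell-1},\ldots,w_j)$ of the bridge is pointwise at most $3$ times the law of two independent simple random walks started at $a$ and $b$.
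\end{lemma}
\begin{proof}
Let $\kappa=2$ if $Y$ is bipartite and $\kappa=1$ otherwise. If $h\geq t$ is feasible for $u,v$, then the spectral decomposition of $P$ gives
\[\left|\frac{P^h(u,v)}{\pi(v)}-\kappa\right|\leq\frac{(1-\gamma)^h}{\sqrt{\pi(u)\pi(v)}}\leq\frac12.\]
If $h$ is not feasible, then $P^h(u,v)=0$. The first claim follows. The probability of two given segments is
\[\prod_{h=0}^{i-1}P(w_h,w_{h+1})\cdot\frac{P^{j-i}(w_i,w_j)}{P^\ell(a,b)}\cdot\prod_{h=j}^{\ell-1}P(w_h,w_{h+1}).\]
The middle factor is at most $3\pi(w_j)/\pi(b)$. By reversibility, $\pi(w_j)/\pi(b)$ times the last factor equals $\prod_{h=j}^{\ell-1}P(w_{h+1},w_h)$.
\end{proof}

Fix a set $Q$ consisting of a chair $x$ and three of its neighbors, and fix four distinct people $a_1,\ldots,a_4$. For each of the six pairs of these people, choose a feasible length in $\{t^2,t^2+1\}$. If $Y$ is not bipartite, choose $t^2+1$ for exactly one pair. A random \dfn{kit} is generated in two steps.
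\begin{enumerate}[(1)]
\item Join the six pairs by independent bridges of the chosen lengths. List the people at the interior times of these bridges as $v_1,\ldots,v_m$.
\item Independently for each $j\in[m]$, choose a uniformly random shape $T_j$ of size $k$ and a uniformly random chair $y_j\in N(x)$. Let $\varphi_j$ be a random walk on $X$ indexed by $F_{T_j}$, rooted at $1$, with $\varphi_j(1)=y_j$. Let $\psi_j$ be a random walk on $Y$ indexed by $G_{T_j}$, rooted at $k$, with $\psi_j(k)=v_j$. Put $D_j=\{(\varphi_j(i),\psi_j(i)):i\in[k]\}$.
\end{enumerate}
The cell set of the kit is $D_1\cup\cdots\cup D_m$. Let $s=mk$, and note that $m=O((\log n)^4)$. The kit is \dfn{proper} if it has the following properties.
\begin{enumerate}[(P1)]
\item The $s$ chairs $\varphi_j(i)$ are distinct and lie outside $Q$. The $s$ people $\psi_j(i)$ are distinct and lie outside $\{a_1,\ldots,a_4\}$.
\item The only edges of $X$ among these $s$ chairs are those of the trees $\varphi_j(F_{T_j})$. For each $j$, the only edges of $Y$ within $\psi_j([k])$ are those of $\psi_j(G_{T_j})$.
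\end{enumerate}

\begin{lemma}\label{lem:proper}
A random kit is proper with probability at least $1/2$.
\end{lemma}
\begin{proof}
Consider a random walk on $X$ or $Y$ indexed by a tree. A non-root vertex has any prescribed image with probability at most $\eta$. Given two vertices $i\neq i'$, we may assume that $i$ is not an ancestor of $i'$, and we may reveal the image of $i$ after that of $i'$. The two images coincide with probability at most $\eta$. If the parent of $i$ and the vertex $i'$ have different images, then the codegree bound shows that the images of $i$ and $i'$ are adjacent with conditional probability at most $\eta$.

These observations apply to each $\psi_j$, conditionally on the bridges and the other maps $\psi_{j'}$. They also apply to all the maps $\varphi_j$ at once, since together these form one tree-indexed walk rooted at $x$. This accounts for every way of violating (P1) or (P2) except for a coincidence $v_j=v_{j'}$ or $v_j=a_i$.

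Such a coincidence involves at most two interior times of any bridge, so the bridge has a time interval of length at least $t$ whose interior avoids them. By Lemma~\ref{lem:bridge} and the independence of the bridges, the coincidence has probability at most $3\eta$. Altogether, the kit fails to be proper with probability $O(s^2\eta)=o(1)$.
\end{proof}

Now fix the cell set $K$ of a proper kit. Given friends $u$ and $v$, generate $(T,\varphi,\psi)$ and $D$ as in step (2), with $\psi(k)=v$. Let $\mathcal A$ be the event that $D\cap K\neq\emptyset$, the maps $\varphi$ and $\psi$ are injective, $x\notin\varphi([k])$, and $u\notin\psi([k])$. Define
\[r(u,v)=\EE\left[n^{|D\cap K|}\one_{\mathcal A}\right],\qquad\varepsilon_0=\eta(8s)^k+8mk^3(1+4\gamma)^{-k}.\]
Since $(8s)^k=n^{o(1)}$, we have $\varepsilon_0=\exp(-\Omega(\sqrt{\log n}))$. The next lemma is where the constant $1/4$ enters.

\begin{lemma}\label{lem:local}
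For every person $u$, we have $\sum_vP(u,v)\,r(u,v)\leq\varepsilon_0$.
\end{lemma}
\begin{proof}
Choose $v$ according to $P(u,\cdot)$. Add a root $0$ to $F_T$, adjacent to $1$, and set $\varphi(0)=x$. Add a root $0$ to $G_T$, adjacent to $k$, and set $\psi(0)=u$. Given $T$, the extended maps are independent tree-indexed random walks, and they are injective on $\mathcal A$. Let $S$ be the set of $i\in[k]$ such that $(\varphi(i),\psi(i))\in K$. On $\mathcal A$, this set is nonempty. We bound the contributions of two cases.

\medskip
\noindent{\bf Case 1.} Suppose $S\neq[k]$. If $S\cup\{0\}$ were connected in both extended trees, then $S$ would contain $1$ and $k$ and would be connected in both $F_T$ and $G_T$. Lemma~\ref{lem:nodes} rules this out. Hence, for any shape, any such set $S$, and any assignment of cells of $K$ to the elements of $S$, Lemma~\ref{lem:pinned} bounds the conditional contribution by
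\[\eta\left(\frac{n}{\delta(X)\delta(Y)}\right)^{|S|}\leq\eta4^k.\]
There are at most $2^ks^k$ choices for $S$ and the assignment, so this case contributes at most $\eta(8s)^k$.

\medskip
\noindent{\bf Case 2.} Suppose $S=[k]$. By (P2), the tree $\varphi(F_T)$ is one of the $m$ trees $\varphi_j(F_{T_j})$ of the fixed kit. It follows that $D=D_j$, and (P2) then gives $\psi(G_T)=\psi_j(G_{T_j})$. By Lemma~\ref{lem:nodes}, there are at most $mk$ possibilities for $(T,\varphi,\psi)$. Each has probability at most $C_{k-1}^{-1}(\delta(X)\delta(Y))^{-k}$, so this case contributes at most
\[mk\cdot8k^2\left(\frac{n}{4\delta(X)\delta(Y)}\right)^k\leq8mk^3(1+4\gamma)^{-k}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:overlap}
If $K'$ is the cell set of a random kit conditioned to be proper, then
\[\EE\left[n^{|K\cap K'|}\one\{K\cap K'\neq\emptyset\}\right]\leq12m\varepsilon_0.\]
\end{lemma}
\begin{proof}
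Generate an unconditioned kit, with people $v_j$ and cell sets $D_j$. For nonempty $J\subseteq[m]$, let $\mathcal E_J$ be the event that the kit is proper and $J=\{j:D_j\cap K\neq\emptyset\}$. For each $j\in J$, let $u_j$ be either the predecessor or the successor of $v_j$ on its bridge, according to a rule that depends only on $J$. In a proper kit, $u_j\notin\psi_j([k])$ for either choice. Conditioning on the bridges therefore gives
\begin{equation}\label{eq:product}
\EE\Big[\one_{\mathcal E_J}\prod_{j\in J}n^{|D_j\cap K|}\Big]\leq\EE\prod_{j\in J}r(u_j,v_j).
\end{equation}
The right side factors over the six bridges. We claim that, for a suitable rule, a bridge carrying $h\geq1$ indices of $J$ contributes a factor of at most $(3\varepsilon_0)^h$. For an unconditioned walk, with each $u_j$ the predecessor of $v_j$, Lemma~\ref{lem:local} and the Markov property give the bound $\varepsilon_0^h$.

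If $h\geq t$, use predecessors throughout. By Lemma~\ref{lem:bridge}, conditioning on the endpoint costs a factor of at most $2n^2\leq3^h$. If $h<t$, then the $h$ times cut the bridge into at most $t$ intervals, one of which has length at least $t$. Use predecessors for the times up to the start of this interval and successors for the times from its end onward. Lemma~\ref{lem:bridge} lets us replace the two remaining segments by independent unconditioned walks from the two endpoints, at the cost of a factor of $3$. This proves the claim.

Summing \eqref{eq:product} over $J$ gives at most $(1+3\varepsilon_0)^m-1\leq6m\varepsilon_0$. By Lemma~\ref{lem:proper}, conditioning on properness at most doubles this bound.
\end{proof}

From now on, we write $\sigma\rho$ for $\sigma\circ\rho$. Call an arrangement $\sigma$ \dfn{good} if the following holds for every chair $x$, every set $Q$ consisting of $x$ and three of its neighbors, and every permutation $\rho$ of $Q$: if $Y$ is not bipartite, or if $Y$ is bipartite and \eqref{eq:parity} holds, then $\sigma$ and $\sigma\rho$ are at distance at most $(\log n)^{13}$ in $\FS(X,Y)$.

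\begin{proposition}\label{prop:good}
The fraction $\beta$ of arrangements that are not good is $n^{-\omega(1)}$.
\end{proposition}
\begin{proof}
Fix $x$ and $Q$, and condition on the people $a_1,\ldots,a_4$ that a random arrangement $\sigma$ places on $Q$. The rest of $\sigma$ is a uniformly random bijection between two sets of size $n-4$. Apply Lemma~\ref{lem:amplify} to the law of the cell set of a kit conditioned to be proper. By Lemma~\ref{lem:overlap}, we can take $\varepsilon=12m\varepsilon_0$. Since $s\varepsilon=\exp(-\Omega(\sqrt{\log n}))$, the arrangement $\sigma$ contains the cell set of a proper kit with probability $1-n^{-\omega(1)}$.

Suppose it does. The bridges of the kit form a subdivision $H\subseteq Y$ of the complete graph on four vertices, so $H$ is biconnected and is not a cycle. If $Y$ is not bipartite, then $H$ has cycles of lengths $3t^2$ and $3t^2+1$, so $H$ is not bipartite either. Use Lemma~\ref{lem:deliver} to bring each $v_j$ to $y_j$. These deliveries use pairwise disjoint sets of chairs, all outside $Q$. The chairs in $Q\cup\{y_1,\ldots,y_m\}$ span a star centered at $x$, and they are now occupied by the vertices of $H$.

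For any $\rho$ as in the definition of a good arrangement, Theorem~\ref{thm:wilson} lets us apply $\rho$ to the occupants of $Q$ while returning each $v_j$ to $y_j$. We then reverse the deliveries and arrive at $\sigma\rho$. The total number of swaps is $O(s+m^3)=O((\log n)^{12})$. A union bound over the at most $n^4$ choices of $x$ and $Q$ finishes the proof.
\end{proof}

It remains to pass from these local exchanges to a statement about components. We identify each edge of a graph on $V(X)$ with the transposition of its endpoints. If such a graph is connected and has diameter $d$, then every transposition is a product of fewer than $2d$ edges. Hence, every permutation of $V(X)$ is a product of at most $2nd\leq2n^2$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:giant}]
Let $\sigma$ and $\tau$ be independent uniformly random arrangements. For every permutation of $V(X)$, fix a factorization into at most $2n\diam(X)$ edges of $X$, and let $e_1\cdots e_h$ be the factorization of $\sigma^{-1}\tau$. Conditionally on $\sigma^{-1}\tau$, every arrangement in the sequence
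\begin{equation}\label{eq:path}
\sigma,\quad\sigma e_1,\quad\sigma e_1e_2,\quad\ldots,\quad\sigma e_1\cdots e_h=\tau
\end{equation}
is uniformly distributed. Thus, all of them are good with probability $1-n^{-\omega(1)}$. If $Y$ is not bipartite, this gives a walk from $\sigma$ to $\tau$ of length at most $2n\diam(X)(\log n)^{13}$. The probability that $\sigma$ and $\tau$ share a component is at most the fraction of arrangements in the largest component, so the theorem follows in this case.

Now assume that $Y$ is bipartite. Let $[\sigma]$ denote the component containing $\sigma$. For a permutation $g$ of $V(X)$, put $\|g\|=\PP([\sigma]\neq[\sigma g])$. Then
\[\|gg'\|\leq\|g\|+\|g'\|,\qquad\|g^{-1}\|=\|g\|,\qquad\PP([\sigma g]\neq[\sigma g'])=\|g^{-1}g'\|.\]
A $3$-cycle $g$ on three neighbors of a chair $x$ always satisfies \eqref{eq:parity}, so $\|g\|\leq\beta$.

Let $X'$ be the graph on $V(X)$ in which two distinct chairs are adjacent if they have a common neighbor in $X$. Suppose $(y\,\,z)$ and $(y\,\,z')$ are distinct edges of $X'$, with $y,z\in N(x)$ and $y,z'\in N(x')$. Choose $w\in N(x)$ and $w'\in N(x')$ so that $y,z,z',w,w'$ are distinct. The commutator of $(y\,\,z\,\,w)$ and $(y\,\,z'\,\,w')$ is $(y\,\,z\,\,z')$, so $\|(y\,\,z)(y\,\,z')\|\leq4\beta$. It follows that
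\begin{equation}\label{eq:short}
\|\theta\theta'\|\leq4n\beta\quad\text{for all edges }\theta,\theta'\text{ in the same component of }X'.
\end{equation}

\medskip
\noindent{\bf Case 1.} Suppose $X$ is not bipartite. Then $X'$ is connected. Every even permutation $g$ is a product of an even number, at most $2n^2$, of edges of $X'$, so $\|g\|\leq4n^3\beta$. Hence, for each of the two sign classes of arrangements, some component contains all but an $n^{-\omega(1)}$ fraction of the class. For a fixed edge $e$ of $X$, the arrangements $\sigma$ and $\sigma e$ have opposite signs, and they are adjacent with probability $|E(Y)|/\binom n2\geq2/n$. The two components must therefore coincide.

\medskip
\noindent{\bf Case 2.} Suppose $X$ is bipartite. The components of $X'$ are the two sides of $X$, each of which has at least $n^\gamma$ vertices. With probability $1-n^{-\omega(1)}$, the following statements all hold:
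\begin{itemize}
\item for edges $\theta$ of $X'$, the component $[\sigma\theta]$ depends only on the side containing $\theta$;
\item $\sigma e$ is good for every edge $e$ of $X$;
\item some edge $\{x,y\}$ of $X$ has both of its occupants on the same side of $Y$.
\end{itemize}
Indeed, the first follows from \eqref{eq:short}, the second follows from Proposition~\ref{prop:good}, and the third fails only if $\sigma$ maps the bipartition of $X$ to that of $Y$. When these statements hold, choose distinct $z,w\in N(x)\setminus\{y\}$ and distinct $z',w'\in N(y)\setminus\{x\}$. We can apply either of the even permutations $(x\,\,y)(z\,\,w)$ and $(x\,\,y)(z'\,\,w')$ to the good arrangement $\sigma\circ(x\,\,y)$ without leaving its component. Thus, $[\sigma\circ(z\,\,w)]=[\sigma\circ(z'\,\,w')]$. We conclude that, with probability $1-n^{-\omega(1)}$, the component $[\sigma\theta]$ is the same for all edges $\theta$ of $X'$.

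Fix an edge $\theta_0$ of $X'$, and let $f(\sigma)=\{[\sigma],[\sigma\theta_0]\}$. Given any edge $e=(x\,\,y)$ of $X$, let $\theta$ be a transposition of two chairs in $N(x)\setminus\{y\}$, and suppose that $\sigma$ and $\sigma\theta$ are good. If $\sigma(x)$ and $\sigma(y)$ are on opposite sides, then $[\sigma]=[\sigma e]$ and $[\sigma\theta]=[\sigma e\theta]$. If they are on the same side, then $[\sigma]=[\sigma e\theta]$ and $[\sigma\theta]=[\sigma e]$. Together with the previous paragraph, applied to $\sigma$ and to $\sigma e$, this shows that $f(\sigma)=f(\sigma e)$ with probability $1-n^{-\omega(1)}$.

Using \eqref{eq:path}, we find that $f(\sigma)=f(\tau)$ with probability $1-n^{-\omega(1)}$. Hence, all but an $n^{-\omega(1)}$ fraction of the arrangements lie in at most two components. By Section~\ref{subsec:wilson}, no component has more than $n!/2$ vertices, so there are two such components and each has $(\frac12-n^{-\omega(1)})\,n!$ vertices.
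\end{proof}

\section{Small Components}\label{sec:small}

To prove Theorem~\ref{thm:small}, we will show that the arrangements in a typical component use at most $2n$ cells between them. Deliveries do not account for all of these cells; for example, a person can travel repeatedly around a cycle of chairs occupied by friends. We show that each departure from the structure of a delivery can be charged to an additional edge of $X$ or $Y$. We then use the codegree hypotheses to show that additional edges are rare.

The first part of the argument applies to arbitrary graphs $X$ and $Y$. Fix an arrangement $\sigma$, and use it to identify $V(X)$ and $V(Y)$ with a single set $V$, so that $\sigma$ becomes the identity. A \dfn{rooted set} is a triple $(U,x,a)$ with $x,a\in U\subseteq V$; its \dfn{root} is the cell $(x,a)$. We define \dfn{$r$-constructible} rooted sets recursively.
\begin{itemize}
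\item Each $(\{v\},v,v)$ is $0$-constructible.
\item (\dfn{Join}.) Suppose $(U,x,a)$ is $r$-constructible, $(U',y,b)$ is $r'$-constructible, $U\cap U'=\emptyset$, $\{x,y\}\in E(X)$, and $\{a,b\}\in E(Y)$. Then $(U\cup U',x,b)$ is $(r+r')$-constructible.
\item (\dfn{Reset}.) If $(U,x,a)$ is $r$-constructible, then $(U,x',a')$ is $(r+1)$-constructible for all $x',a'\in U$.
\end{itemize}
A reset need not change the root, so $r$-constructible implies $(r+1)$-constructible. We call a set $U$ $r$-constructible if it is so with some root. In that case, $X|_U$ and $Y|_U$ are connected, so the \dfn{excess}
\[\exc(U)=|E(X|_U)|+|E(Y|_U)|-2(|U|-1)\]
is nonnegative. For a positive integer $\Lambda$, we say that $\sigma$ is \dfn{$\Lambda$-tame} if every $(6\Lambda+2)$-constructible set has excess at most $\Lambda$.

\begin{proposition}\label{prop:witness}
Suppose $\sigma$ is $\Lambda$-tame and $\tau$ is in the same component of $\FS(X,Y)$ as $\sigma$. For every chair $x$, there is a set $U$ such that $\exc(U)\leq\Lambda$ and $(U,x,\tau(x))$ is $3\exc(U)$-constructible.
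\end{proposition}
\begin{proof}
Call a nonempty set $B$ a \dfn{block} if $\exc(B)\leq\Lambda$ and $(B,x,a)$ is $3\exc(B)$-constructible for all $x,a\in B$. Singletons are blocks. Fix a partition of $V$ into as few blocks as possible, and call its members \dfn{parts}. An edge of $X$ or $Y$ is \dfn{crossing} if its endpoints lie in different parts.

For a union $U$ of $h$ parts, let $w(U)$ be the sum of the excesses of those parts. If $X|_U$ and $Y|_U$ are connected, then each has at least $h-1$ crossing edges. Thus, $\exc(U)\geq w(U)$, with equality exactly when each has $h-1$ crossing edges. We will use the following consequence of minimality.
\begin{itemize}
\item[$(*)$] If $U$ is a union of $h$ parts, $w(U)\leq2\Lambda$, and $U$ is $(3w(U)+2)$-constructible, then $X|_U$ and $Y|_U$ each have exactly $h-1$ crossing edges.
\end{itemize}
Indeed, otherwise $h\geq2$ and $\exc(U)\geq w(U)+1$. Tameness gives $\exc(U)\leq\Lambda$, and one more reset shows that $U$ is a block. This contradicts the choice of the partition.

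Choose a shortest walk $\tau_0,\tau_1,\ldots$ ending at $\tau$, subject to the condition that $\tau_0$ maps each part to itself. Such a walk exists because $\sigma$ satisfies this condition. Let swap $j$ be the swap that takes $\tau_{j-1}$ to $\tau_j$.

The \dfn{history} $\mathcal H(x,i)$ of a chair $x$ at time $i$ is a plane binary tree whose nodes are labeled by cells. Its root has label $(x,\tau_i(x))$. If none of the first $i$ swaps uses $x$, then the root is a leaf. Otherwise, let swap $j$, across $\{x,y\}$, be the last of these swaps that uses $x$. We mark the root with swap $j$ and give it the left subtree $\mathcal H(x,j-1)$ and the right subtree $\mathcal H(y,j-1)$. If the two children have labels $(x,a)$ and $(y,b)$, then their parent has label $(x,b)$, just as in a join. By a \emph{subtree}, we always mean a node together with all of its descendants; every subtree is itself a history. The \dfn{support} $\supp(\mathcal H)$ is the union of the parts that contain the chairs of the leaves of $\mathcal H$. Induction on $i$ gives the following facts.
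\begin{enumerate}[(a)]
\item Every chair and every person appearing in a label or a swap of a history lies in its support.
\item The history $\mathcal H(x,i)$ contains each of the first $i$ swaps that involves the chair $x$ or the person $\tau_i(x)$.
\item The set of swaps in a history is closed, in the sense of Section~\ref{subsec:walks}.
\end{enumerate}

Call a history \dfn{clean} if its leaves lie in pairwise distinct parts. If a clean history has support $U$ and root label $(x,a)$, then $(U,x,a)$ is $3w(U)$-constructible and $w(U)\leq\exc(U)\leq\Lambda$. For a leaf, this is the definition of a block. In general, we join the rooted sets given by the two children; the result is $3w(U)$-constructible with $w(U)\leq2\Lambda$, so tameness applies. It therefore suffices to prove that all histories are clean.

Suppose not, and let $j$ be the first time at which some history is not clean. Let swap $j$ be across $\{x_1,x_2\}$. The histories $\mathcal H_1=\mathcal H(x_1,j-1)$ and $\mathcal H_2=\mathcal H(x_2,j-1)$ are clean, and their supports $U_1$ and $U_2$ intersect. They are the two children of $\mathcal H=\mathcal H(x_1,j)$. We consider three cases.

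\medskip
\noindent{\bf Case 1.} Suppose $U_2\not\subseteq U_1$. Call a subtree of $\mathcal H$ \emph{inner} if its support is contained in $U_1$. Then $\mathcal H_1$ is a maximal inner subtree, and $\mathcal H_2$ contains at least one other. Let $\mathcal N$ be a minimal subtree containing at least two maximal inner subtrees. It is not inner, and its children $\mathcal N_1$ and $\mathcal N_2$ are clean. Each $\mathcal N_i$ contains exactly one maximal inner subtree $\mathcal M_i$, and the leaves of $\mathcal N_i$ outside $\mathcal M_i$ lie outside $U_1$. The sets $A_i=\supp(\mathcal N_i)\setminus U_1$ are disjoint: if $\mathcal N=\mathcal H$, then one of them is empty, and otherwise $\mathcal N$ is clean.

Let $U=U_1\cup A_1\cup A_2$. Since $U\subseteq U_1\cup U_2$, we have $w(U)\leq2\Lambda$. We can construct $U$ as follows. First, construct $U_1$ by following $\mathcal H_1$. Reset the root to the root label of $\mathcal M_1$. Then perform the joins along the path from $\mathcal M_1$ up to the root of $\mathcal N_1$, constructing each sibling subtree along the way. This adds $A_1$. Now reset the root to the root label of $\mathcal M_2$, and add $A_2$ in the same manner. This shows that $U$ is $(3w(U)+2)$-constructible. If $U$ consists of $h$ parts, then the construction merges them by $h-1$ joins, each of which uses the two edges of a swap in $\mathcal H_1$, $\mathcal N_1$, or $\mathcal N_2$. By $(*)$, there are no other crossing edges within $U$. By (a), it follows that every crossing edge of $X|_U$ or $Y|_U$ with an endpoint in $A_i$ is used by a swap in $\mathcal N_i$.

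Since $\mathcal N$ is not inner, $\mathcal N_i\neq\mathcal M_i$ for some $i$. The argument is symmetric, so suppose $\mathcal N_1\neq\mathcal M_1$. Let $(z_i,b_i)$ be the root label of $\mathcal N_i$. One child of $\mathcal N_1$ has its support in $A_1$, so $z_1\in A_1$ or $b_1\in A_1$. On the other hand, $z_2$ and $b_2$ lie in $\supp(\mathcal N_2)$, which is disjoint from $A_1$. Hence, one of the edges $\{z_1,z_2\}\in E(X)$ and $\{b_1,b_2\}\in E(Y)$ is crossing and has an endpoint in $A_1$. This edge is used by a swap in $\mathcal N_1$. That swap precedes the swap at the root of $\mathcal N$ and involves the chair $z_2$ or the person $b_2$, so it belongs to $\mathcal N_2$ by (b). But then (a) implies that $\supp(\mathcal N_2)$ meets $A_1$, a contradiction.

\medskip
\noindent{\bf Case 2.} Suppose $U_2\subseteq U_1$ and $\mathcal H_1$ is a leaf. Then $U_1$ is a single part, so the clean history $\mathcal H_2$ is also a leaf. No swap before swap $j$ uses $x_1$ or $x_2$, so we can commute swap $j$ to the front of the walk. The arrangement that it then produces still maps each part to itself. Starting from that arrangement gives a shorter walk, a contradiction.

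\medskip
\noindent{\bf Case 3.} Suppose $U_2\subseteq U_1$ and $\mathcal H_1$ is not a leaf. Let swap $j'$ mark the root of $\mathcal H_1$. Let the children of that root have labels $(x_1,a)$ and $(y,b)$ and supports $A$ and $A'$, respectively. By $(*)$ applied to $U_1=A\cup A'$, the only edge of $X$ between $A$ and $A'$ is $\{x_1,y\}$, and the only edge of $Y$ between them is $\{a,b\}$.

By (c), we can reorder the walk so that it begins with the swaps in $\mathcal H_1$, then the remaining swaps in $\mathcal H_2$, and then swap $j$. All of these swaps take place within $U_1$. The first group ends with swap $j'$, and each of its other swaps takes place within $A$ or within $A'$. Thus, immediately after swap $j'$,
\begin{itemize}
\item the chair $x_1$ holds $b$, and the chairs in $A\setminus\{x_1\}$ hold the people in $A\setminus\{a\}$;
\item the chair $y$ holds $a$, and the chairs in $A'\setminus\{y\}$ hold the people in $A'\setminus\{b\}$.
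\end{itemize}
In any arrangement with these properties, the only friendly swap within $U_1$ that uses $x_1$ or $y$ is the swap across $\{x_1,y\}$, and every other friendly swap within $U_1$ preserves the properties. By (b), no swap in the second group uses $x_1$. Hence, none of them uses $y$, and swap $j$ is across $\{x_1,y\}$. Commutation moves and a square deletion now remove swaps $j'$ and $j$, which again contradicts the minimality of the walk.
\end{proof}

The next lemma measures the cost of additional edges.

\begin{lemma}\label{lem:embeddings}
Let $G$ be an $n$-vertex graph with maximum degree $\Delta$ and with $\Delta_2(G)\leq\eta\Delta$. Let $F$ be a connected graph with $k$ vertices and $k-1+e$ edges. The number of embeddings of $F$ in $G$ is at most $n\Delta^{k-1}$. It is at most $\eta n\Delta^{k-1}$ if $e\geq1$, and it is at most $\eta^hn^2\Delta^{k-1}$ if $e\geq h^2$ for a positive integer $h$.
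\end{lemma}
\begin{proof}
Order the vertices of $F$ so that each vertex after the first has an earlier neighbor, and embed them in this order. There are $n$ choices for the first vertex and at most $\Delta$ for each other vertex. For a vertex with at least two earlier neighbors, there are at most $\eta\Delta$ choices. This proves the first two bounds. It also proves the third if at least $h$ vertices have two or more earlier neighbors.

Otherwise, since $e\geq h^2$, some vertex $v$ has at least $h+1$ earlier neighbors. Embed $v$ before all other vertices, in one of $n$ ways, and then follow the original order. At least $h$ neighbors of $v$ now have two neighbors already embedded when their turn comes. This gives at most $\eta^hn^2\Delta^{k-2}$ embeddings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Put
\[c=\tfrac14-\gamma,\qquad h=\lceil4/\gamma\rceil,\qquad\Lambda=2h^2,\qquad R=6\Lambda+2,\qquad L=\lceil(\log n)^2\rceil.\]
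Let $\sigma$ be a uniformly random arrangement. A construction of a $k$-element rooted set with at most $R$ resets is described by a \emph{scheme}: a shape of size $k$ that records the joins, together with at most $R$ nodes at which the root is reset to a specified pair of leaves. There are at most $4^k(2k^3)^R$ schemes, which is $4^kn^{o(1)}$ for $k\leq2L$. A scheme determines a root and two spanning trees $F$ and $G$ on $[k]$, formed by the edges used in its joins. Every $R$-constructible rooted set is determined by a scheme together with embeddings $\varphi\colon F\to X$ and $\psi\colon G\to Y$ such that $\sigma\circ\varphi=\psi$. For a given scheme with $k\leq2L$, the expected number of such pairs $(\varphi,\psi)$ is at most
\begin{equation}\label{eq:first}
\frac{n^2(\Delta(X)\Delta(Y))^{k-1}}{(n)_k}\leq(1+o(1))\,nc^{k-1}.
\end{equation}

We first exclude large sets, using the doubling argument of Aizenman and Lebowitz \cite{AL}. A smallest $R$-constructible set with more than $L$ elements is a join of two sets with at most $L$ elements each, so its size is at most $2L$. By \eqref{eq:first}, the expected number of $R$-constructible sets with size in $(L,2L]$ is at most $n^{1+o(1)}(4c)^L=o(1)$. Thus, with high probability, every $R$-constructible set has at most $L$ elements.

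If such a set has excess greater than $\Lambda$, then $\varphi$ or $\psi$ embeds a graph obtained from the corresponding tree by adding $h^2$ edges. There are $n^{o(1)}$ choices for these edges, and Lemma~\ref{lem:embeddings} improves \eqref{eq:first} by a factor of $\eta^hn\leq n^{-3}$. Summing over all schemes with $k\leq L$ gives an expectation of at most $n^{-2+o(1)}$. Hence, $\sigma$ is $\Lambda$-tame with high probability. The same calculation with one added edge shows that the expected number of $R$-constructible rooted sets with at most $L$ elements and positive excess is at most $n^{1-\gamma+o(1)}$. With high probability, there are $o(n)$ of them.

A scheme without resets is just a shape $T$, and its trees are $F_T$ and $G_T$. Therefore, the number of $0$-constructible rooted sets of size $k$ is at most the number $Z_k$ of deliveries of size $k$ whose cell sets are contained in $\sigma$. By \eqref{eq:first}, uniformly for $k\leq L$,
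\[\EE Z_k\leq(1+o(1))\,nC_{k-1}c^{k-1}.\]
We claim that $Z_k$ has variance $o(n^2)$ for each fixed $k$. Pairs of deliveries with disjoint cell sets contribute at most $(1+o(1))(\EE Z_k)^2$ to $\EE Z_k^2$. There are $O(n^{k+1})$ deliveries in all. For $i\geq1$, each of them shares exactly $i$ cells with $O((\Delta(X)\Delta(Y))^{k-i})=O(n^{k-i})$ deliveries, and $\sigma$ contains the cells of such a pair with probability $O(n^{-(2k-i)})$. Overlapping pairs therefore contribute $O(n)$, which proves the claim.

For any fixed $k_0$, Chebyshev's inequality now controls $Z_1,\ldots,Z_{k_0}$, while $\sum_{k_0<k\leq L}Z_k$ has expectation at most $2n(4c)^{k_0}/(1-4c)$. Applying Markov's inequality to this tail and letting $k_0$ grow slowly, we find that with high probability
\[\sum_{k\leq L}Z_k\leq n\sum_{k\geq1}C_{k-1}c^{k-1}+o(n)=\frac{2n}{1+2\sqrt\gamma}+o(n).\]

Suppose $\sigma$ has all of the properties above. For each chair $x$, let $d_x$ be the number of people who occupy $x$ in some arrangement in the component of $\sigma$. By Proposition~\ref{prop:witness}, each cell counted by $\sum_xd_x$ is the root of a rooted set that either is $0$-constructible, or is $R$-constructible and has positive excess. Thus, $\sum_xd_x\leq2n$. By the inequality of arithmetic and geometric means, the component of $\sigma$ has at most $\prod_xd_x\leq2^n$ vertices.
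\end{proof}

\section{Random Graphs}\label{sec:random}

We use one result on spectra, due to Chung and Radcliffe \cite[Theorem~2]{ChungRadcliffe}. Suppose a random $n$-vertex graph has independent edges and minimum expected degree $d=\omega(\log n)$. Then, with high probability, each eigenvalue of its transition matrix is within $O(\sqrt{(\log n)/d})$ of the corresponding eigenvalue for the weighted graph whose weights are the edge probabilities. The transition matrix of the complete graph $K_n$ has second largest absolute eigenvalue $1/(n-1)$, and that of $K_{r,r}$ has simple eigenvalues $\pm1$ and all other eigenvalues $0$. Hence, $\mathcal G(n,p)$ and $\mathcal G(K_{r,r},p)$ are $\gamma$-expanders with high probability when their expected degrees are $\omega(\log n)$.

We also use monotonicity: adding edges to $X$ or $Y$ only adds edges to $\FS(X,Y)$.

\begin{proof}[Proof of Corollary~\ref{cor:random}]
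In (ii), monotonicity allows us to decrease $p$ and $q$, keeping both at least $n^{-1+\gamma}$, until $npq=\frac14+\gamma$. In both parts, we then have $n^{-1+\gamma}\leq p,q\leq n^{-\gamma}$. By the Chernoff bound, with high probability every degree in $X$ is $(1+o(1))np$ and
\[\Delta_2(X)\leq6np^2+(\log n)^2\leq n^{-\gamma/2}\delta(X).\]
The analogous statements hold for $Y$. With high probability, both graphs are expanders, which also gives $\diam(X)=O(\log n)$. The corollary follows from Theorems~\ref{thm:giant} and~\ref{thm:small}, applied with $\gamma/2$ in place of $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bipartite}]
No component has more than $n!/2$ vertices, so by monotonicity it suffices to consider $p=(1\pm\gamma)/\sqrt{2r}$. With high probability, both graphs are expanders, their codegrees are at most $(\log n)^2$, and all of their degrees are $(1+o(1))rp$. Since $(rp)^2=(1\pm\gamma)^2n/4$, Theorems~\ref{thm:giant} and~\ref{thm:small} apply with $\gamma/4$ in place of $\gamma$.
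\end{proof}

\end{document}
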